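\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\B}{\mathbb{B}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\IWM}{\textsc{IWM}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\sgn}{sgn}
\DeclarePairedDelimiter{\floor}{\lfloor}{\rfloor}
\DeclarePairedDelimiter{\ceil}{\lceil}{\rceil}
\DeclarePairedDelimiter{\norm}{\lVert}{\rVert}

\title{Computing Policies That Survive Every Vote}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
When $n$ voters decide $t$ binary issues, any of the $2^t$ policies can be raised against the one proposed. Ostrogorski's paradox shows that some challenger may always win, and recognizing such electorates is coNP-hard. Suppose that voters defect only to a challenger that is closer to them, in Hamming distance, by more than a given factor. The best factor known to make a stable outcome possible and efficiently computable is~$2$. We show that a lottery over policies achieves factor $1+\eps$ and can be computed in polynomial time, for every fixed $\eps>0$. Neither relaxation can be dropped: the case $\eps=0$ is NP-hard, and no single policy can guarantee a factor below $\sqrt3$. The lottery comes from a general theorem. For every profile, with arbitrary issue weights, one can construct a shortlist of $(n/\eps)^{O(1/\eps^2)}$ policies such that every policy has a substitute on the list that costs no voter more than a factor $1+\eps$. The size does not depend on $t$, and the exponent $1/\eps^2$ is optimal. Up to this slack, multi-issue voting thus becomes an ordinary election with polynomially many candidates. We also obtain an approximation scheme for the most stable single policy, and five policies that together survive every vote.
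\end{abstract}

\section{Introduction}

A small town once had a careful mayor. She polled the townspeople on every pending yes-or-no question, wrote her program accordingly, and checked that it would pass a vote. All went well until an opposition appeared, with the right to answer her program with one of its own. Whatever she wrote, the opposition wrote something that a majority liked better (e.g., Fig.~\ref{fig:ostrogorski}).

The mayor had one advantage: nobody in town would abandon her for a gain of one percent. Is this enough to survive every challenge? And how should she find out what to propose, when she cannot even list all possible programs?

\begin{figure}[t]
\centering
\begin{tabular}{c|cccc}
 & $i_1$ & $i_2$ & $i_3$ & $i_4$\\ \hline
$v_1$ & 1&0&0&0\\
$v_2$ & 0&1&0&0\\
$v_3$ & 0&0&1&0\\
$v_4$ & 0&0&0&1\\
$v_5,v_6,v_7$ & 1&1&1&1
\end{tabular}
\caption{Ostrogorski's paradox, on a profile from \cite{CW}. A policy containing a $0$ loses when that $0$ is amended to a $1$. The remaining policy, $1111$, loses to $0000$.}
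\label{fig:ostrogorski}
\end{figure}

The same question faces a party drafting a platform, or a board drafting a package that any member may amend. More formally, ballots and policies are $t$-bit vectors, and voters prefer policies at smaller Hamming distance. Constantinescu and Wattenhofer \cite{CW} compute a policy that is close to issue-wise majority and survives a vote against one particular challenger, its opposite. They close by asking about arbitrary challengers, and also about issue weights, pickier voters and other distance-based mechanisms. The first answer was negative: deciding whether some policy survives all challengers is coNP-hard \cite{BCW}.

Social choice has standard remedies for the absence of such a winner, among them maximal lotteries and Condorcet winning sets. Their usual algorithms read the whole list of candidates, which here has length $2^t$. We show that an arbitrarily small slack removes this obstacle.

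\vspace{0.25cm}
\textbf{Our Contribution}.
Call a set of policies an \emph{$\eps$-shortlist} if every policy $q$ can be replaced by one member of the set in such a way that \emph{no} voter's distance grows by more than a factor $1+\eps$. Our main result (Theorem~\ref{th:main}) is a deterministic construction of an $\eps$-shortlist of size $(n/\eps)^{O(1/\eps^2)}$, for any number of issues and any issue weights. Size $n^{\Omega(1/\eps^2)}$ is necessary (Theorem~\ref{th:size}). For the proof, we steer a fractional policy toward $q$ by repeatedly listening to a voter who complains, and we ask for single bits of $q$ only where rounding would be unsafe. One potential function shows that there are few complaints and that the answers are easy to guess.

The shortlist can stand in for both the proposals and the challengers. For every fixed $\eps>0$, this gives polynomial-time algorithms for the following (Theorems~\ref{th:lottery} and~\ref{th:best}):
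\begin{itemize}
\item a lottery that no challenger beats when voters need a factor $1+\eps$ to defect;
\item five policies such that no majority prefers a challenger to all five by a factor $1+\eps$;
\item a single policy whose required factor is within $1+\eps$ of the best possible for the given profile.
\end{itemize}
The best earlier guarantee that we know of for a policy or a lottery is the factor $2$ of Cookson et al.~\cite{CDO}, which holds in every metric space.

We also delimit these results. Without slack the lottery is NP-hard to compute, and without randomization a factor approaching $\sqrt3$ may be needed (Section~\ref{sec:hard}). We do not determine the exact worst case for a single policy, which lies between $\sqrt3$ and $2$.

\textbf{Appendix}. A final section lowers the existence bound for a single policy from $2$ to $9/5+\eps$, at the price of an additive term of $O(\eps^{-1}\log n)$ issues.

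\subsection{Related Work}

The paradoxes are due to Anscombe \cite{Anscombe} and to Rae and Daudt \cite{RD}. Fritsch and Wattenhofer \cite{FW} bound the distance from issue-wise majority needed to gain majority support, and \cite{CW} makes their bound algorithmic. Baharav et al.~\cite{BCW} introduce weights and prove the hardness result above. They also extend the single-switch domain of Laffond and Lain\'e \cite{LL}, on which the paradox does not occur. We make no assumption on the ballots.

Giving the incumbent a multiplicative advantage is the $\beta$-plurality model of Aronov et al.~\cite{ABGH}, our factor being $1/\beta$. In general metric spaces, Filtser and Filtser \cite{FF} obtain factor $1+\sqrt2$ and a lower bound of $2$ on a circle. Cookson et al.~\cite{CDO} show that $2$ is always achievable, and report a proof by linear programming for a single winner. The circle bound does not apply to the hypercube, where any three ballots have a median.

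Maximal lotteries go back to Kreweras and Fishburn \cite{Fishburn}. They can be computed over some exponentially large domains, such as matchings \cite{KMN}, where a best challenger is easy to find. In our domain even this is NP-hard. Condorcet winning sets were introduced by Elkind et al.~\cite{ELS}. Charikar et al.~\cite{Six} show that six candidates suffice, and Song et al.~\cite{SNL} that five do.

Technically, the closest work concerns string problems. Li et al.~\cite{LMW} give approximation schemes for Closest String and Closest Substring, later accelerated in \cite{AIP,MS} and adapted to outliers \cite{Boucher} and to minimax approval voting \cite{BS}. We borrow two ideas from this line: a few input strings carry most of the information about the optimum, and one should enumerate where distances are small and round where they are large. Those algorithms optimize one objective with a common radius. Our list serves all $2^t$ vectors of individual radii at once, allows weights, and has the optimal exponent.

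Our steering argument is a perceptron-type mistake bound \cite{Novikoff}, of the kind that also gives core-sets for balls \cite{BC} and covering numbers for linear functions \cite{Zhang}. Finally, a shortlist is an approximate Pareto set in the sense of Papadimitriou and Yannakakis \cite{PY}. Their general size bound is exponential in the number of objectives, which here is $n$.

\section{Preliminaries}

Write $[m]=\{1,\dots,m\}$ and $\B=\{0,1\}$. A \emph{profile} $\calP$ consists of ballots $v_1,\dots,v_n\in\B^t$ and positive integer issue weights $w_1,\dots,w_t$, given in binary. It is \emph{unweighted} if all weights are $1$. A \emph{policy} is an element of $\B^t$, and $\one$ is the all-ones policy. For $x,y\in[0,1]^t$ let
\[
d(x,y)=\sum_{j=1}^t w_j\,|x_j-y_j|.
\]
Negating an issue in all ballots and policies preserves distances. We write \IWM{} for an issue-wise majority policy.

Let $\alpha\ge1$. Policy $q$ \emph{$\alpha$-beats} policy $p$ if $\alpha\,d(v_i,q)<d(v_i,p)$ for more than $n/2$ voters $i$. Policy $p$ is \emph{$\alpha$-stable} if no policy $\alpha$-beats it. Let $\alpha(p)$ be the least $\alpha\ge 1$ for which $p$ is $\alpha$-stable, or $\infty$ if there is none, and let $\alpha^*(\calP)=\min_p\alpha(p)$. By \cite{CDO}, $\alpha^*(\calP)\le2$ for every profile.

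A \emph{lottery} is a probability distribution $\lambda$ over policies. It is \emph{$\alpha$-maximal} if every policy $q$ satisfies
\[
\sum_{i=1}^n\E_{p\sim\lambda}\Bigl[\sgn\bigl(d(v_i,p)-\alpha\,d(v_i,q)\bigr)\Bigr]\le0 .
\]
In words, a challenger who knows the lottery, but not the draw, expects no more votes than the incumbent. The $1$-maximal lotteries are the usual maximal lotteries.

A set $L\subseteq\B^t$ is an \emph{$\eps$-shortlist} if for every $q\in\B^t$ there is a $p\in L$, called a \emph{substitute} for $q$, with
\[
d(v_i,p)\le(1+\eps)\,d(v_i,q)\qquad\text{for all }i\in[n].
\]

\section{Surviving Every Vote is Hard}\label{sec:hard}

In this section we show that both slack and randomization are needed. The first result is a small modification of the reduction in \cite{BCW}.

\begin{theorem}\label{th:hard}
For unweighted profiles, it is NP-hard to compute a $1$-maximal lottery. It is also NP-hard to distinguish $\alpha^*(\calP)=1$ from $\alpha^*(\calP)\ge1+1/t$.
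\end{theorem}
\begin{proof}
Given an unweighted profile, it is NP-hard to decide whether some $q$ has $d(v_i,q)<d(v_i,\one)$ for all $i$ \cite[Theorem~2]{EGG}; see also \cite{BCW}. We may assume that every issue is approved by some voter, since otherwise the answer is yes. Take two copies of each of the $n$ voters and add $2n-1$ voters with ballot $\one$. Every issue is now approved by a strict majority.

In a no-instance, each $q\ne\one$ is strictly preferred to $\one$ by at most $2n-2$ voters, while at least $2n-1$ voters strictly prefer $\one$. Hence $\one$ is $1$-stable. Moreover, using $\one$ as the challenger shows that a $1$-maximal lottery must be the point mass on $\one$.

In a yes-instance, $2n$ of the $4n-1$ voters strictly prefer some $q$ to $\one$, so this point mass is not $1$-maximal. Every other policy loses when one of its zeros is changed to a one. Distances are integers not exceeding $t$, so every policy is $\alpha$-beaten for all $\alpha<1+1/t$.
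\end{proof}

Next, we show that a small slack does not suffice for a single policy. The case $s=1$ of the following family is the one used in \cite{CW,FW}.

\begin{theorem}\label{th:sqrt3}
For every $\alpha\in[1,\sqrt3)$ there is an unweighted profile with no $\alpha$-stable policy.
\end{theorem}
\begin{proof}
Let $1\le s<t/2$ and $N=\binom ts$. Take one \emph{sparse} voter for each ballot with exactly $s$ ones, and $N-1$ voters with ballot $\one$. Any $N$ voters form a majority. Consider a policy $p$ with $z$ zeros.

If $z\le s$, every sparse voter is at distance at least $t-2s$ from $p$ and at distance $s$ from the all-zeros policy. So $p$ is $\alpha$-beaten whenever $\alpha<(t-2s)/s$.

If $z>s$, choose a sparse ballot $b$ whose ones lie among the zeros of $p$, so that $d(b,p)=t-z+s$. Let $y=\min\{\ceil{z/\alpha}-1,\ t-s\}$, and obtain $q$ from $\one$ by setting to zero $y$ issues on which $b$ is zero. The voters with ballot $\one$ have $\alpha\,d(\one,q)=\alpha y<z=d(\one,p)$. For $b$, either $q=b$, or $y\ge z/\alpha-1$ and
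\[
\alpha\,d(b,q)=\alpha(t-s-y)\le\alpha(t-s+1)-z .
\]
In both cases $\alpha\,d(b,q)<d(b,p)$, provided that $\alpha<(t+s)/(t-s+1)$. Then $q$ $\alpha$-beats $p$.

As $t\to\infty$ with $s/t\to2-\sqrt3$, both bounds on $\alpha$ tend to $\sqrt3$.
\end{proof}

\section[The Case epsilon > 0]{The Case $\eps>0$}

We now prove our main result. We then derive the algorithms from it, and finally show that its exponent is optimal.

\begin{theorem}\label{th:main}
For every profile and every $\eps\in(0,1]$ there is an $\eps$-shortlist of size $(n/\eps)^{O(1/\eps^2)}$. It can be computed deterministically in time $(n/\eps)^{O(1/\eps^2)}$ times a fixed polynomial in the input length.
\end{theorem}

\subsection{Steering by Complaints and a Counting Proof}

Throughout this subsection, put
\[
m=\ceil{9/\eps},\qquad \eta=1/m,\qquad \Lambda=\ceil{\ln(4nm)} .
\]
We describe a procedure that produces a policy from a small amount of advice. We show that for every $q$ some advice yields a substitute for $q$. The shortlist then consists of the outputs for all possible advice.

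The advice names an \emph{origin} $o$, which is one of the ballots, and a \emph{scale} $\rho>0$. Set
\[
\kappa=\frac{\eta^2\rho}{2\Lambda}.
\]
Negate issues so that $o$ is the all-zeros vector, and write $\norm x=\sum_jw_jx_j$ and $\langle x,y\rangle=\sum_jw_jx_jy_j$. For $v\in\B^t$ and $x\in[0,1]^t$ we have
\begin{equation}\label{eq:expand}
d(v,x)=\norm v+\norm x-2\langle v,x\rangle .
\end{equation}

\paragraph{Steering} The state is a vector $c\in\{0,\eta,2\eta,\dots,1\}^t$ and a set $Z$ of \emph{frozen} issues. Initially $c=o$ and $Z=\varnothing$. A \emph{step toward} a ballot $v$ has two phases.
\begin{enumerate}
\item For each $j\notin Z$ with $c_j\ne v_j$, move $c_j$ by $\eta$ in the direction of $v_j$.
\item For each $j\notin Z$ with $w_jc_j\ge\kappa$, in increasing order, \emph{ask} for a bit. Set $c_j$ to the answer and add $j$ to $Z$.
\end{enumerate}
The rest of the advice consists of the ballots to step toward and the answers. Whatever the advice, after each step we have
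\begin{equation}\label{eq:light}
w_jc_j<\kappa\quad\text{whenever }0<c_j<1 .
\end{equation}

Some answers are more expected than others. If we ask about issue $j$, then $\theta_j=\kappa/w_j$ lies in $(0,1]$. Give the answer $1$ likelihood $\theta_j/2$ and the answer $0$ likelihood $1-\theta_j/2$. The \emph{likelihood} of a sequence of answers is the product of these numbers.

\paragraph{The Honest Run} Fix a target policy $q$ and let $D_i=d(v_i,q)$. Take as origin a ballot nearest to $q$, and let $r=d(o,q)=\norm q$. By this choice and the triangle inequality, every voter satisfies
\begin{equation}\label{eq:origin}
r\le D_i\qquad\text{and}\qquad\norm{v_i}\le D_i+r\le2D_i .
\end{equation}
Voter $i$ \emph{complains} if $d(v_i,c)>(1+3\eta)D_i$. In the \emph{honest run}, we step toward the ballot of a complaining voter for as long as there is one, and we answer a question about issue $j$ with $q_j$. If $r=0$, nobody complains. The following lemma is the heart of the proof.

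\begin{lemma}\label{lem:run}
For any scale $\rho$, the honest run stops after at most $m^2/2$ steps, and its answers have likelihood at least $\exp(-2r/\kappa)$.
\end{lemma}
\begin{proof}
Assume $r>0$ and consider the potential $\Phi=\sum_jw_j(c_j-q_j)^2$, which starts at $r$.

Take a step toward $v=v_i$ and put $\sigma_j=2v_j-1$, where $v_j$ denotes the $j$th bit of $v$. Before the step,
\[
\sum_jw_j\sigma_j(q_j-c_j)=d(v,c)-d(v,q)>3\eta D_i .
\]
If $c_j$ moves in the first phase, then $(c_j-q_j)^2$ changes by $-2\eta\sigma_j(q_j-c_j)+\eta^2$. If it does not move, then either $j$ is frozen and $c_j=q_j$, or $c_j=v_j$. In both cases $\sigma_j(q_j-c_j)\le0$, so the change, which is zero, is at most $-2\eta\sigma_j(q_j-c_j)$. Hence the first phase changes $\Phi$ by at most
\[
-6\eta^2D_i+\eta^2\cdot(\text{total weight of the issues that move}).
\]

Many issues may move in a single step, so we count moves over the whole run. Consider the first $T$ steps, toward voters $i_1,\dots,i_T$, and let $D=\sum_{s=1}^TD_{i_s}$. In step $s$ the issues moving up have weight at most $\norm{v_{i_s}}\le2D_{i_s}$. Each $c_j$ starts at $0$, remains non-negative, and changes only by moves until it is frozen. So it moves down at most as often as it moves up. All moves together therefore have weight at most $4D$, and the first phases change $\Phi$ by at most $-2\eta^2D$ in total.

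An honest answer never increases $\Phi$. Let $Z_0$ and $Z_1$ be the issues answered with $0$ and $1$ so far. Answering $j\in Z_0$ decreases $\Phi$ by $w_jc_j^2\ge\kappa^2/w_j=\kappa\theta_j$. Since $\Phi\ge0$,
\begin{equation}\label{eq:potential}
2\eta^2D+\kappa\sum_{j\in Z_0}\theta_j\le r .
\end{equation}
By \eqref{eq:origin} we have $D\ge Tr$, so $T\le m^2/2$.

From \eqref{eq:potential} we also get $\sum_{j\in Z_0}\theta_j\le r/\kappa$. Moreover, $\sum_{j\in Z_1}1/\theta_j\le\norm q/\kappa=r/\kappa$. For $\theta\in(0,1]$ we have $1-\theta/2\ge e^{-\theta}$ and $\theta/2\ge e^{-1/\theta}$. Multiplying over $Z_0$ and $Z_1$ gives the bound on the likelihood.
\end{proof}

It remains to turn the final vector into a policy. This is where \eqref{eq:light} is used. Note that the rounding needs no knowledge of $q$.

\begin{lemma}\label{lem:round}
Given $c\in\{0,\eta,\dots,1\}^t$ satisfying \eqref{eq:light}, one can compute in polynomial time a policy $p$ such that
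\[
\norm p\le(1+\eta)\norm c\qquad\text{and}\qquad\langle v_i,p\rangle\ge\langle v_i,c\rangle-\eta M_i\quad\text{for all }i,
\]
where $M_i=\max\{\norm{v_i},\rho\}$.
\end{lemma}
\begin{proof}
If $c=0$, take $p=0$. Otherwise set $p_j=1$ with probability $c_j$, independently, and let $\gamma=\eta/\kappa$. For an issue with $0<c_j<1$, the inequalities $1+x\le e^x$ and $e^{-x}\le1-x+x^2/2$ (for $x\ge0$) give
\[
\E\,e^{\gamma w_j(c_j-p_j)}\le\exp\bigl(c_j(\gamma w_j-1+e^{-\gamma w_j})\bigr)\le\exp\bigl(\gamma^2w_j^2c_j/2\bigr)\le\exp\bigl(\gamma^2\kappa w_j/2\bigr).
\]
On all other issues $p_j=c_j$. Thus $Y_i=\langle v_i,c\rangle-\langle v_i,p\rangle$ satisfies
\[
\E\,e^{\gamma(Y_i-\eta M_i)}\le\exp\Bigl(\frac{\eta^2\norm{v_i}}{2\kappa}-\frac{\eta^2M_i}{\kappa}\Bigr)\le\exp\Bigl(-\frac{\eta^2\rho}{2\kappa}\Bigr)=e^{-\Lambda}\le\frac{\eta}{4n}.
\]
Consequently, the quantity
\[
\Psi(p)=\frac{\norm p}{(1+\eta)\norm c}+\sum_{i=1}^ne^{\gamma(Y_i-\eta M_i)}
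\]
has expectation at most $1/(1+\eta)+\eta/4\le1-\eta/4$. Any $p$ with $\Psi(p)<1$ has the required properties, because all terms of $\Psi$ are non-negative.

We find such a $p$ by the method of conditional expectations \cite{Raghavan}. By independence, a conditional expectation of $\Psi$ is a linear term plus $n$ explicit products. A fractional issue has $c_j\ge\eta$ and hence $\gamma w_j<1$, so its factor lies in $[1/e,e]$. The conditional expectations can therefore be evaluated to within $\eta/(16t)$ in polynomial time. Fixing the bits one at a time loses at most $\eta/8$ in total.
\end{proof}

We can now put the pieces together.

\begin{proof}[Proof of Theorem~\ref{th:main}]
Let $\pi=3^{-8\Lambda m^2}$. The list $L$ contains all ballots. In addition, we go through all choices of
\begin{itemize}
\item an origin $o$ among the ballots;
\item a sequence $u_1,\dots,u_T$ of ballots with $1\le T\le m^2/2$ and $u_1\ne o$;
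\item a scale $\rho=a\eta\,d(o,u_1)$ with $a\in[m]$;
\item answers of likelihood at least $\pi$ to the questions that arise when we step toward $u_1,\dots,u_T$.
\end{itemize}
For each choice, we round the final vector by Lemma~\ref{lem:round} and add the result to $L$.

\textbf{Size and time}. Once the first three items are fixed, the possible answers form a binary tree of depth at most $t$. The likelihoods of its leaves sum to $1$, and those of the nodes at any one depth sum to at most $1$. So at most $1/\pi$ leaves qualify, and a search that discards nodes of likelihood below $\pi$ visits $O(t/\pi)$ nodes. Altogether
\[
|L|\le n+n\cdot(n+1)^{m^2/2}\cdot m\cdot3^{8\Lambda m^2}=(n/\eps)^{O(1/\eps^2)},
\]
and the time bound follows.

\textbf{Correctness}. Fix $q$ and consider its honest run. If nobody complains initially, the origin is a substitute for $q$. Otherwise let $i$ be the first voter to complain, so that $\norm{v_i}>(1+3\eta)D_i$. Combined with \eqref{eq:origin}, this gives
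\[
r\le D_i<\norm{v_i}\qquad\text{and}\qquad r\ge\norm{v_i}-D_i>3\eta D_i\ge\eta\norm{v_i}.
\]
Let $\rho$ be the largest integer multiple of $\eta\norm{v_i}$ not exceeding $r$. It is one of the scales we try, and $r/2\le\rho\le r$. Hence $2r/\kappa\le8\Lambda m^2$. By Lemma~\ref{lem:run}, the honest run with this scale is among those enumerated.

Let $c$ be its final vector and $p\in L$ the rounding of $c$. Consider any voter $k$. Nobody complains at $c$, so $d(v_k,c)\le(1+3\eta)D_k$. Applied to the origin, the same fact gives $\norm c\le(1+3\eta)r\le2D_k$. Also $M_k\le2D_k$, by \eqref{eq:origin} and $\rho\le r$. From \eqref{eq:expand} and Lemma~\ref{lem:round},
\[
d(v_k,p)\le d(v_k,c)+\eta\norm c+2\eta M_k\le(1+9\eta)D_k\le(1+\eps)D_k .\qedhere
\]
\end{proof}

\subsection{Polynomial Computation of Stable Outcomes}

All running times in this subsection are of the form given in Theorem~\ref{th:main}, and so are polynomial for fixed $\eps$. We use the following theorem of Song et al.~\cite{SNL}; see also \cite{CRW}. If voters rank a finite set of candidates linearly, then there is a set $W$ of at most five candidates such that each candidate is ranked above all of $W$ by fewer than half of the voters.

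\begin{theorem}\label{th:lottery}
For every profile and every $\eps\in(0,1]$, one can compute
\begin{enumerate}
\item a $(1+\eps)$-maximal lottery;
\item a set $W$ of at most five policies such that, for every policy $q$, fewer than $n/2$ voters have $(1+\eps)\,d(v_i,q)<\min_{p\in W}d(v_i,p)$.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $L$ be the shortlist. The matrix $A_{q,p}=\sum_i\sgn(d(v_i,p)-d(v_i,q))$, indexed by $L\times L$, is skew-symmetric. By the minimax theorem there is a lottery $\lambda$ on $L$ with $\sum_pA_{q,p}\lambda_p\le0$ for all $q\in L$, and linear programming finds one. Now let $q$ be any policy and $q'\in L$ a substitute. For all $i$ and $p$,
\[
\sgn\bigl(d(v_i,p)-(1+\eps)\,d(v_i,q)\bigr)\le\sgn\bigl(d(v_i,p)-d(v_i,q')\bigr).
\]
Summing over $i$ and averaging over $p\sim\lambda$ proves the first part.

For the second, let each voter rank $L$ by distance, breaking ties arbitrarily. Find a set $W$ as in the quoted theorem by trying all sets of size at most five. A voter with $(1+\eps)\,d(v_i,q)<\min_{p\in W}d(v_i,p)$ ranks the substitute of $q$ above all of $W$.
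\end{proof}

If the assembly insists on a single policy, we can find nearly the best one. We can also retain the objective of \cite{CW}, which is to stay close to \IWM.

\begin{theorem}\label{th:best}
For every profile and every $\eps\in(0,1]$, one can compute a policy $p$ and a number $a$ with $\alpha(p)\le a\le(1+\eps)\,\alpha^*(\calP)$. Moreover, given $\alpha\ge\alpha^*(\calP)$, one can compute a $(1+\eps)\alpha$-stable policy within distance $(1+\eps)k$ of \IWM, where $k$ is the least distance from \IWM{} to an $\alpha$-stable policy.
\end{theorem}
\begin{proof}
Let $\delta=\eps/3$, so that $(1+\delta)^2\le1+\eps$. Compute a $\delta$-shortlist $L$ for the ballots together with \IWM{} as one extra ballot. The extra ballot takes no part in any vote. For $p\in L$, define $\alpha_L(p)$ like $\alpha(p)$, but with challengers restricted to $L$. It is computed by sorting the ratios $d(v_i,p)/d(v_i,q)$ for each $q\in L$.

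If $q$ $(1+\delta)\beta$-beats $p$ for some $\beta\ge1$, then a substitute for $q$ $\beta$-beats $p$. Therefore
\[
\alpha_L(p)\le\alpha(p)\le(1+\delta)\,\alpha_L(p).
\]
Similarly, a substitute for a $\beta$-stable policy is $(1+\delta)\beta$-stable.

For the first claim, output the $p\in L$ that minimizes $\alpha_L(p)$, with $a=(1+\delta)\alpha_L(p)$. A substitute for an optimal policy shows that $\alpha_L(p)\le(1+\delta)\alpha^*(\calP)$.

For the second, output the policy nearest to \IWM{} among those $p\in L$ with $\alpha_L(p)\le(1+\delta)\alpha$. A substitute for the nearest $\alpha$-stable policy is among them, and it lies within distance $(1+\delta)k$ of \IWM.
\end{proof}

By Theorem~\ref{th:hard}, the number $a$ cannot be computed in time polynomial in both the input length and $1/\eps$, unless $\mathrm P=\mathrm{NP}$. The same list also handles the pickier voters and the other mechanisms suggested in \cite{CW}.

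\begin{corollary}
\begin{enumerate}
\item Suppose that voter $i$ supports the policies within a personal distance $\tau_i$, and that some policy within distance $k$ of \IWM{} has $s$ supporters. Then one can compute a policy within distance $(1+\eps)k$ of \IWM{} that is within $(1+\eps)\tau_i$ of at least $s$ voters $i$.
\item Let $f:\mathbb R_{\ge0}^n\to\mathbb R_{\ge0}$ be polynomial-time computable, non-decreasing in each argument, and positively homogeneous. Then $f(d(v_1,p),\dots,d(v_n,p))$ can be minimized over all policies to within a factor $1+\eps$.
\end{enumerate}
\end{corollary}
\begin{proof}
Search through a shortlist for the ballots and \IWM. A substitute for the promised policy, or for a minimizer, has the stated property.
\end{proof}

\subsection{The Shortlist Cannot Be Much Shorter}

\begin{theorem}\label{th:size}
For every $\eps\in(0,1/10]$ and every $n\ge\eps^{-16}$, there is an unweighted profile with $n$ voters for which every $\eps$-shortlist has size $n^{\Omega(1/\eps^2)}$.
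\end{theorem}
\begin{proof}
We write ballots and policies as $\pm1$ vectors. Let $s\ge2$ be the largest power of two with $48s\eps^2<1$, and let $b=\floor{\log_2(n/s^4)}$. Since $n\ge s^8$, the number $t=sb$ is $\Omega(\eps^{-2}\log n)$. The issues are the pairs $(a,l)\in[s]\times[b]$.

Evaluate each polynomial of degree at most three over $\mathbb F_s$ at all $s$ field elements, and apply a fixed balanced map $\mathbb F_s\to\{\pm1\}$. This gives a multiset $H$ of $s^4$ vectors in $\{\pm1\}^s$. The entries of a uniformly random $h\in H$ are unbiased and four-wise independent. For each $h\in H$ and $x\in\{\pm1\}^b$, create a voter with opinion $h_ax_l$ on issue $(a,l)$. Repeat voters until there are $n$.

Consider policies $p,q$ with $d(p,q)\ge t/4$ and put $z=(q-p)/2$. The voter $v$ given by $(h,x)$ has
\[
d(v,p)-d(v,q)=\sum_{l=1}^bx_lX_l,\qquad\text{where }X_l=\sum_{a=1}^sh_az_{a,l}.
\]
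Let $n_l\le s$ be the number of indices $a$ with $z_{a,l}\neq0$. For random $h$ we have $\E X_l^2=n_l$ and $\E X_l^4\le3n_l^2$. H\"older's inequality, as in the fourth moment method \cite{Berger}, gives $\E|X_l|\ge\sqrt{n_l/3}\ge n_l/\sqrt{3s}$. So some $h$ has $\sum_l|X_l|\ge d(p,q)/\sqrt{3s}$. Choosing each $x_l$ to match the sign of $X_l$, we obtain a voter with
\[
d(v,p)-d(v,q)\ge\frac{t}{\sqrt{48s}}>\eps t\ge\eps\,d(v,q).
\]
Thus $p$ can only be a substitute for policies at distance less than $t/4$ from it. By Hoeffding's inequality, these make up at most an $e^{-t/8}$ fraction of all policies. Every $\eps$-shortlist therefore has at least $e^{t/8}$ members.
\end{proof}

\section{Conclusions and Future Work}

We asked what an assembly can propose when every policy is available as a challenger. Exact stability is NP-hard to compute even for lotteries, and a single policy may need a factor close to $\sqrt3$. With any fixed positive slack, however, the $2^t$ policies reduce to polynomially many, and a lottery that survives every vote can be found efficiently.

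The main question left open is the worst-case value of $\alpha^*(\calP)$, which lies in $[\sqrt3,2]$. Our running times are optimal in their exponent for algorithms that write down a shortlist, but a stable lottery might be found faster by other means. Two assumptions also deserve attention. Our rounding treats issues as independent, so logically constrained agendas, such as rankings, need a different construction. Furthermore, all voters share the same issue weights. With personal weights a short list is impossible: if each side of each issue has a voter who cares about that issue alone, then no policy is a substitute for another. Whether stable lotteries can still be computed in that model is open.

\appendix
\section{Independent Issues Allow a Factor Below Two}

The factor $2$ is optimal for general metric spaces. We show that it can be improved for independent issues, once gains of logarithmically many issues are disregarded.

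We use the fractional core lemma of Cookson et al.~\cite[Section~3]{CDO}, specialized to one winner. It provides a lottery $\lambda$ and radii $R_1,\dots,R_n$ with two properties:
\begin{enumerate}
\item[(a)] for each voter $i$, the policies within distance $R_i$ of $v_i$ have probability greater than $1/2$ under $\lambda$;
\item[(b)] no policy $q$ satisfies $d(v_i,q)<R_i$ for more than $n/2$ voters.
\end{enumerate}

\begin{theorem}
For every unweighted profile and every $\delta\in(0,1]$ there is a policy $p$ such that no policy $q$ satisfies
\[
\tfrac95(1+\delta)\,d(v_i,q)+\delta^{-1}\ln(2n)<d(v_i,p)
\]
for more than $n/2$ voters.
\end{theorem}
\begin{proof}
We first find $c\in[0,1]^t$ with $d(v_i,c)\le\frac95R_i$ for all $i$. These constraints are linear in $c$. By the minimax theorem, it suffices to show for every distribution $\mu$ on voters that
\begin{equation}\label{eq:dual}
\min_{c\in[0,1]^t}\E_{i\sim\mu}\,d(v_i,c)\le\tfrac95\,\E_{i\sim\mu}R_i .
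\end{equation}

By (a) and averaging, there is a policy $x$ such that the voters with $d(v_i,x)\le R_i$ have $\mu$-mass at least $1/2$. Write $\mu=(\mu_A+\mu_B)/2$, where $\mu_A$ and $\mu_B$ are distributions and $\mu_A$ is supported on these voters. Negate issues so that $x=0$. Let $a_j$ and $b_j$ be the probabilities of a one on issue $j$ under $\mu_A$ and $\mu_B$, and let $r_A$ and $r_B$ be the corresponding mean radii.

By (a), the balls of any two voters share a policy, so $d(v_i,v_k)\le R_i+R_k$. Consider the expected distance from a $\mu_A$-voter to $x$, from a $\mu_A$-voter to an independent $\mu_B$-voter, and between two independent $\mu_B$-voters. We obtain
\[
\sum_ja_j\le r_A,\qquad\sum_j(a_j+b_j-2a_jb_j)\le r_A+r_B,\qquad\sum_jb_j(1-b_j)\le r_B .
\]
Add these with coefficients $\frac13,\frac23,\frac13$ and put $s_j=a_j+b_j\in[0,2]$. Then
\[
r_A+r_B\ge\sum_j\Bigl(s_j-\tfrac49s_j^2+\tfrac19(2a_j-b_j)^2\Bigr)\ge\tfrac59\sum_j\min\{s_j,\,2-s_j\}.
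\]
For $s_j\le1$ the last step uses $s_j^2\le s_j$, and for $s_j\ge1$ it uses $(s_j-1)(5-2s_j)\ge0$. The left side of \eqref{eq:dual} equals $\frac12\sum_j\min\{s_j,2-s_j\}$, and $\E_\mu R_i=\frac12(r_A+r_B)$. So \eqref{eq:dual} holds.

Now set $p_j=1$ with probability $c_j$, independently. Each $d(v_i,p)$ is a sum of independent indicators with mean at most $\frac95R_i$. Since $e^\delta-1\le\delta(1+\delta)$,
\[
\E\,e^{\delta\,d(v_i,p)}\le\exp\bigl(\tfrac95\,\delta(1+\delta)R_i\bigr).
\]
By Markov's inequality and a union bound, some $p$ satisfies $d(v_i,p)\le\frac95(1+\delta)R_i+\delta^{-1}\ln(2n)$ for all $i$. For this $p$, any voter satisfying the inequality in the statement has $d(v_i,q)<R_i$. Property (b) completes the proof.
\end{proof}

\end{document}
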